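\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the stability of Llarull's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch and Zhang's stability theorem says that a closed spin manifold with scalar curvature at least $n(n-1)-\varepsilon$, and with an area non-increasing map of non-zero degree to $S^n$, is almost round away from a small bad set.
We give a short proof, in which the good set is cut out along one level set of one probability density.
The proof covers maps with folds, and it does not require $\varepsilon$ to be small in terms of the number of sheets.
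\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a closed connected spin manifold with $R_g\ge n(n-1)$.
M.~Llarull \cite{Llarull} proved that every smooth area non-increasing map of non-zero degree from $M$ to the unit sphere $(S^n,g_0)$ is an isometry; see \cite{LZ} for a recent proof.
M.~Gromov \cite{Gromov} asked what remains true when the curvature bound is slightly relaxed.
Examples of P.~Sweeney \cite{Sweeney} show that $M$ as a whole need not be close to the sphere.
B.~Allen, E.~Bryden and D.~Kazaras \cite{ABK} obtained stability in dimension $3$ under additional geometric bounds, and S.~Hirsch and Y.~Zhang \cite{HZ} treated all dimensions by discarding a bad set.
We give a new proof of the main theorem of \cite{HZ}, in the following form.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge3$, be a closed spin manifold, and let $f:(M,g)\to(S^n,g_0)$ be a smooth area non-increasing map of non-zero degree whose regular values have at most $N$ preimages.
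Assume that $R_g\ge n(n-1)-\varepsilon$ with $0\le\varepsilon\le\frac14$.
Then $M$ is the disjoint union of sets $\mathcal G,\mathcal B_1,\mathcal B_2$ with smooth boundaries such that
\begin{equation}\label{close}
|g-f^*g_0|_g\le\sqrt\varepsilon\quad\text{on }\mathcal G,
\end{equation}
and
\begin{equation}\label{small}
|\partial\mathcal B_1|_g+|\mathcal B_2|_g\le720\,n^3|S^n|\,N\sqrt\varepsilon,
\qquad
|S^n\setminus f(\mathcal G)|_{g_0}\le4000\,n^6|S^n|\sqrt\varepsilon.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{HZ} it is assumed that $\varepsilon\le1/(CN^2)$, and the sum of the three terms in \eqref{small} is bounded by $CN\sqrt\varepsilon$.
That statement follows with $C=\max\{4,\,5000\,n^6|S^n|\}$.
The restriction $n\ge3$ is also used in \cite{HZ}.
It is necessary, since $S^2$ has area preserving diffeomorphisms which are not isometries.
\end{remark}

For the identity map we recover \cite[Theorem 1.3]{HZ}.

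\begin{theorem}\label{identity}
If $M=S^n$ and $f=\operatorname{Id}$ in Theorem \ref{main}, then $|g-g_0|_g\le\sqrt\varepsilon$ outside a smooth set $\mathcal B$ with $|\mathcal B|_{g_0}\le4000\,n^6|S^n|\sqrt\varepsilon$.
\end{theorem}

\subsection{Comparison with the earlier proof}

From \cite{HZ} we keep the use of Llarull's integral inequality, the preliminary bad set $\mathcal B_0$, and the idea of cutting along a level set of small area.
Excising a region with small boundary goes back to C.~Dong and A.~Song \cite{DongSong}.

The main difficulty is to show that $f(\mathcal G)$ fills most of the sphere.
In \cite{HZ}, a harmonic spinor $\phi$ is transferred to $S^n$ as the function $p\mapsto\max_{f^{-1}(p)}|\phi|^2$.
Its gradients in the two metrics are compared, a Poincar\'e inequality and the smallness of $N\sqrt\varepsilon$ are used to normalize $\phi$ and to bound its $L^2$ norm, and $M$ is then cut at two levels.
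This requires the fibrewise maximum to lie in $W^{1,1}$.
Such regularity is not automatic, because a fibrewise maximum can jump at a fold of $f$, cf.\ Remark \ref{folds}.

We replace these steps by one observation: Llarull's inequality also applies to $h\circ f$, for every small deformation $h$ of the identity of $S^n$.
The minimax theorem then gives a probability density $v$ on $M$ which has small gradient, has little mass on $\mathcal B_0$, and is spread by $f$ over almost all of the sphere.
A single cut, at a height of order $1/N$, finishes the proof.
The argument is scalar, it is the same for even and odd $n$, and $N$ enters only in the cut.
The deformations are needed only because of folds.
If $\det df\ge0$, Stokes' theorem can take their place, see Remark \ref{nofolds}.

\section{Almost constant measures on the sphere}\label{S:measures}

Let $\sigma$ be the uniform probability measure on $S^n$.
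We regard a tangent vector field $X$ as a map $S^n\to\R^{n+1}$ with differential $dX$, and $|\cdot|$ denotes the Hilbert--Schmidt norm.
Let $\mathcal X$ be the convex set of smooth tangent vector fields with $|dX|\le1$.

A probability measure which annihilates all divergences equals $\sigma$.
We need a quantitative form of this fact.
It is a variant of W.~Allard's strong constancy lemma \cite{Allard}, see also \cite{DR,BW}.
Our proof adapts D.~Burkholder's method \cite{Burkholder} to the heat flow, in the spirit of \cite{NV,BB}.

\begin{proposition}\label{constancy}
Let $\nu$ be a Borel probability measure on $S^n$, $n\ge3$, such that $|\int\dv X\,d\nu|\le\eta$ for all $X\in\mathcal X$.
Then $\sigma(E)\le2\nu(E)+128n^3\eta$ for every open set $E\subset S^n$.
\end{proposition}

\begin{proof}
Let $K_1,\dots,K_m$, $m=\frac12n(n+1)$, be the rotation fields $x_i\partial_j-x_j\partial_i$, $i<j$.
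They are divergence free, commute with $\Delta$, and satisfy $\sum_a|K_a|^2=n$ and $\sum_a(K_aw)^2=|\nabla w|^2$ for smooth functions $w$.

After subtracting a constant from $w$ we have $|w|\le\frac\pi2\sup|\nabla w|$.
Then $X=wK_a$ has $\dv X=K_aw$ and $|dX|\le|\nabla w|+\sqrt2|w|\le4\sup|\nabla w|$.
So the functional $(K_bw)_b\mapsto\int K_aw\,d\nu$, defined on a subspace of $C(S^n,\R^m)$, has norm at most $4\eta$.
By the Hahn--Banach theorem there is a matrix of measures $(\alpha_{ab})$, of total variation at most $4m\eta$, with $K_a\nu=\sum_bK_b\alpha_{ab}$ as distributions.
Subtracting multiples of $\sigma$, which at most doubles the total variation, we arrange that $\alpha_{ab}(S^n)=0$.

Evolve $\nu$ and $(\alpha_{ab})$ by the heat equation, and let $\rho\ge0$ and $A=(A_{ab})$ be the densities with respect to $\sigma$ at time $t>0$.
Then $\int|A|\,d\sigma\le8m\eta$ and $K_a\rho=\sum_bK_bA_{ab}$, so that $|\nabla\rho|^2\le n|\nabla A|^2$.
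Set
\[
z=(\rho-1,A),\qquad \beta(z)=(1-|z|^2)_+^3,\qquad \Phi(z)=\beta(z)+18(n+1)\big(\sqrt{1+|A|^2}-1\big).
\]
On $\{|z|<1\}$ the Hessian of $\beta$ is at least $-6$, and the Hessian of $A\mapsto\sqrt{1+|A|^2}$ is at least $\frac13$.
Elsewhere $D^2\Phi\ge0$.
Since $|\nabla z|^2\le(n+1)|\nabla A|^2$, it follows that
\[
\frac d{dt}\int\Phi(z)\,d\sigma=-\int\sum_iD^2\Phi(\nabla_iz,\nabla_iz)\,d\sigma\le0.
\]
As $t\to\infty$ we have $z\to0$ uniformly.
Hence $\int\Phi(z)\,d\sigma\ge1$ for all $t>0$, and therefore
\[
\int(1-\beta(z))\,d\sigma\le18(n+1)\int|A|\,d\sigma\le128n^3\eta.
\]
Finally, $\beta(z)\le(1-(\rho-1)^2)_+\le2\rho$.
So every continuous function $0\le\zeta\le\chi_E$ satisfies $\int\zeta\,d\sigma\le2\int\zeta\rho\,d\sigma+128n^3\eta$.
Let $t\to0$, and then let $\zeta$ increase to $\chi_E$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{identity}}

For a linear map $T$ between $n$-dimensional Euclidean spaces, with singular values $\mu_1,\dots,\mu_n$, put
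\[
Q(T)=\sum_{i\ne j}\mu_i\mu_j=2\|\Lambda^2T\|_{\mathrm{tr}}.
\]
The inequality $2\mu_i\mu_j\le\mu_i^2+\mu_j^2$ and H\"older's inequality for the trace norm give
\begin{equation}\label{Q}
Q(T)\le(n-1)|T|^2,\qquad Q(ST)\le Q(S)\|\Lambda^2T\|_{\mathrm{op}},\qquad Q(ST)\le\|S\|_{\mathrm{op}}^2Q(T).
\end{equation}
Llarull's inequality, which we prove in Appendix \ref{A}, says that for every smooth map $F:M\to S^n$ of non-zero degree there is a function $u\in W^{1,2}(M)$ with
\begin{equation}\label{llarull}
\int_M\Big(4|\nabla u|^2+\big(R_g-Q(dF)\big)u^2\Big)\le0,\qquad\int_Mu^2=1,\qquad u\ge0.
\end{equation}
Integrals of functions over $M$ are taken with respect to $dV_g$.

\begin{proof}[Proof of Theorem \ref{main}]
If $\varepsilon=0$, Llarull's theorem shows that $f$ is an isometry on some component $\mathcal G$ of $M$, and we take $\mathcal B_1=M\setminus\mathcal G$, $\mathcal B_2=\emptyset$.
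So let $\varepsilon>0$, and set
\[
s=\frac{\sqrt\varepsilon}{5n^3},\qquad \eta=\frac{3\varepsilon}s=15n^3\sqrt\varepsilon,\qquad
\mathcal B_0=\Big\{Q(df)\le n(n-1)-\frac{\sqrt\varepsilon}n\Big\}.
\]
Since $f$ is area non-increasing, outside $\mathcal B_0$ the singular values of $df$ satisfy $1-\frac{\sqrt\varepsilon}{2n}\le\mu_i\mu_j\le1$ for $i\ne j$.
Writing $\mu_i^2=(\mu_i\mu_j)(\mu_i\mu_k)/(\mu_j\mu_k)$ with $i,j,k$ distinct, we find $|\mu_i^2-1|\le\sqrt\varepsilon/n$.
Thus
\begin{equation}\label{good}
|g-f^*g_0|_g\le\sqrt\varepsilon\quad\text{and}\quad|\det df|\ge\tfrac12\qquad\text{on }M\setminus\mathcal B_0.
\end{equation}

\smallskip\noindent\emph{Deforming the map.}
For $X\in\mathcal X$ define
\[
h(p)=\frac{p+sX(p)}{|p+sX(p)|},\qquad P_X=s\big(\chi_{\mathcal B_0}-2(n-1)(\dv X)\circ f\big),
\]
and note that $|P_X|\le2n^2s\le\frac12$.
The map $h$ is homotopic to the identity of $S^n$.
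Radial projection is $1$-Lipschitz outside the unit ball, so
\[
|dh|^2\le n+2s\dv X+s^2,\qquad\|dh\|_{\mathrm{op}}\le1+s.
\]
By \eqref{Q}, the map $F=h\circ f$ satisfies
\begin{align*}
Q(dF)&\le(n-1)|dh|^2\circ f\le n(n-1)-P_X+\varepsilon&&\text{on }M\setminus\mathcal B_0,\\
Q(dF)&\le(1+3s)Q(df)\le n(n-1)-2n^2s\le n(n-1)-P_X&&\text{on }\mathcal B_0.
\end{align*}
Hence $R_g-Q(dF)\ge P_X-2\varepsilon$ on $M$, and \eqref{llarull} gives a probability density $v=u^2$, depending on $X$, with
\begin{equation}\label{L}
L(v,X):=\int_M\big(4|\nabla\sqrt v|^2+P_Xv\big)\le2\varepsilon.
\end{equation}

\smallskip\noindent\emph{Choosing one density.}
The densities in \eqref{L} belong to the set $\mathcal D$ of probability densities with $\sqrt v\in W^{1,2}(M)$ and $4\int_M|\nabla\sqrt v|^2\le1$.
This integral is convex in $v$ by the Cauchy--Schwarz inequality.
By Rellich's theorem it is lower semicontinuous in $L^1(M)$, and $\mathcal D$ is compact.
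So $L$ is convex and lower semicontinuous in $v$ on a compact convex set, and it is affine in $X$ on a convex set.
Under these hypotheses, the minimax theorem \cite[Theorem 2]{Fan} states that
\[
\min_{v\in\mathcal D}\sup_{X\in\mathcal X}L(v,X)=\sup_{X\in\mathcal X}\min_{v\in\mathcal D}L(v,X).
\]
Thus a single $v$ satisfies \eqref{L} for all $X\in\mathcal X$.
Approximate $\sqrt v$ in $W^{1,2}$ by smooth functions and normalize.
As the $P_X$ are uniformly bounded, we obtain a smooth probability density, again called $v$, with $L(v,X)\le3\varepsilon$ for all $X\in\mathcal X$.
Using both $X$ and $-X$, and $\int_M|\nabla v|\le2\|\nabla\sqrt v\|_2$, we conclude that
\begin{equation}\label{three}
\int_M|\nabla v|<\eta,\qquad\int_{\mathcal B_0}v\le\eta,\qquad\Big|\int_Mv\,(\dv X)\circ f\Big|\le\eta\quad\text{for all }X\in\mathcal X.
\end{equation}

\smallskip\noindent\emph{Cutting.}
Let $\tau=1/(16N|S^n|)$.
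By the coarea formula and Sard's theorem, $v$ has a regular value $t\in(\tau,2\tau)$ with $|\{v=t\}|_g\le\eta/\tau$.
Choose a compact smooth domain $\mathcal G$ in the open set $U=\{v>t\}\setminus\mathcal B_0$, so large that $\int_{U\setminus\mathcal G}v\le\eta$, and put
\[
\mathcal B_1=\{v\le t\},\qquad\mathcal B_2=\{v>t\}\setminus\mathcal G.
\]
All three sets have smooth boundaries, and \eqref{close} follows from \eqref{good}.
Moreover $\int_{\mathcal B_0\cup\mathcal B_2}v\le2\eta$, and $v>\tau$ on $\mathcal B_2$.
Hence $|\partial\mathcal B_1|_g+|\mathcal B_2|_g\le3\eta/\tau$, which is the first bound in \eqref{small}.

Let $E=S^n\setminus f(\mathcal G)$ and $\nu=f_*(v\,dV_g)$.
On $f^{-1}(E)\setminus(\mathcal B_0\cup\mathcal B_2)$ we have $v\le2\tau\le4\tau|\det df|$.
The area formula gives
\[
\nu(E)\le2\eta+4\tau N|E|_{g_0}=2\eta+\tfrac14\sigma(E).
\]
By \eqref{three}, Proposition \ref{constancy} applies to $\nu$, and it yields $\sigma(E)\le4\eta+\frac12\sigma(E)+128n^3\eta$.
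Thus $\sigma(E)\le257n^3\eta$, which implies the second bound in \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Take $\mathcal B=S^n\setminus\mathcal G$ and use the second bound in \eqref{small}.
\end{proof}

The next two remarks explain the role of the deformations. They are not used in the proof.

\begin{remark}\label{nofolds}
If $\det df\ge0$, the deformations, the minimax theorem and Section \ref{S:measures} can all be omitted.
Indeed, the case $X=0$ of \eqref{L} already gives a smooth $v$ with the first two properties in \eqref{three}.
We have $\|\Lambda^kdf\|_{\mathrm{op}}\le1$ for $k\ge2$.
So $\nu'=f_*(v\det df\,dV_g)$ satisfies $0\le\nu'\le\nu$, its mass is $1-O(\sqrt\varepsilon)$, and Stokes' theorem gives
\[
\Big|\int\dv X\,d\nu'\Big|=\Big|\int_Mdv\wedge f^*(\iota_XdV_{g_0})\Big|\le\eta\sup|X|.
\]
The $L^1$ Poincar\'e inequality on $S^n$ now yields $\sigma(E)\le\nu(E)+C(n)\sqrt\varepsilon$, and one can pass directly to the cut.
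\end{remark}

\begin{remark}\label{folds}
For general $f$, the first two properties in \eqref{three} are not enough.
Let $M$ consist of two unit spheres, and let $f$ be the identity on the first.
On the second, let $f$ be a smooth $1$-Lipschitz map into a hemisphere, equal to the fold along the equator outside a thin band.
Let $v$ vanish on the first sphere and be constant on the second.
Then $\nabla v=0$, and $\int_{\mathcal B_0}v$ is as small as we wish.
However, $f(\{v>0\})$ misses half of $S^n$, and the fibrewise maximum of $v$ jumps along a hypersurface.
\end{remark}

\appendix

\section{Llarull's inequality}\label{A}

For completeness we recall the argument of \cite{Llarull}, which does not need the map to be area non-increasing.
It uses the index theorem and the Lichnerowicz formula for twisted Dirac operators, see \cite{LM}.

\begin{theorem}\label{spectral}
Let $(M^n,g)$ be a closed spin manifold and $F:M\to S^n$ a smooth map of non-zero degree.
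Then the lowest eigenvalue $\lambda$ of $-4\Delta+R_g-Q(dF)$ is non-positive.
In particular, the absolute value of a normalized first eigenfunction satisfies \eqref{llarull}.
\end{theorem}

\begin{proof}[Proof for even $n$]
Let $\mathcal S=\mathcal S^+\oplus\mathcal S^-$ be the spinor bundle of $S^n$.
By the index theorem, the indices of the Dirac operators of $M$ twisted by $F^*\mathcal S^+$ and by $F^*\mathcal S^-$ differ by $\pm\chi(S^n)\deg F\ne0$.
So the Dirac operator $D$ twisted by $F^*\mathcal S$ has a harmonic spinor $\phi\ne0$.
At a given point, choose orthonormal bases with $dF(e_i)=\mu_i\bar e_i$.
The Lichnerowicz formula reads
\[
D^2=\nabla^*\nabla+\tfrac14R_g+\sum_{i<j}\mu_i\mu_j\,e_ie_j\otimes R^{\mathcal S}(\bar e_i,\bar e_j),
\qquad R^{\mathcal S}(\bar e_i,\bar e_j)=-\tfrac12\bar e_i\bar e_j.
\]
The sum has operator norm at most $\frac14Q(dF)$.
Pairing with $\phi$, integrating, and using Kato's inequality, we obtain
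\[
\int_M\Big(4\big|\nabla|\phi|\big|^2+\big(R_g-Q(dF)\big)|\phi|^2\Big)\le0.\qedhere
\]
\end{proof}

\subsection{Odd dimensions}

Fix $p_0\in S^n$ and a smooth non-decreasing function $\vartheta$ on $[0,2\pi]$ which equals $0$, $\pi$ and $2\pi$ near these respective points.
Define $H:S^n\times S^1\to S^{n+1}$ by
\[
H(p,t)=\begin{cases}(p\sin\vartheta(t),\cos\vartheta(t)),&0\le t\le\pi,\\(p_0\sin\vartheta(t),\cos\vartheta(t)),&\pi\le t\le2\pi.\end{cases}
\]
This map is smooth, has degree $\pm1$, and is $1$-Lipschitz in $p$.
On $(M\times S^1,g+r^2dt^2)$, which has scalar curvature $R_g$, consider $\widetilde F=H\circ(F\times\operatorname{Id})$.
The triangle inequality for the trace norm gives $Q(d\widetilde F)\le Q(dF)+c/r$, with $c$ independent of $r$.
The lowest eigenvalue of $-4\Delta+R_g-Q(dF)$ on the product is again $\lambda$, so the even dimensional case yields $\lambda\le c/r$.
Letting $r\to\infty$ completes the proof of Theorem \ref{spectral}.\qed

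\begin{thebibliography}{99}

\bibitem{Allard} W.~K.~Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

\bibitem{ABK} B.~Allen, E.~Bryden and D.~Kazaras, \emph{On the stability of Llarull's theorem in dimension three}, arXiv:2305.18567.

\bibitem{BB} R.~Ba\~nuelos and F.~Baudoin, \emph{Martingale transforms and their projection operators on manifolds}, arXiv:1109.5751.

\bibitem{BW} D.~Bate and J.~Weigt, \emph{Alberti representations and rectifiability of metric spaces}, arXiv:2501.02948.

\bibitem{Burkholder} D.~L.~Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984), 647--702.

\bibitem{DR} G.~De~Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

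\bibitem{DongSong} C.~Dong and A.~Song, \emph{Stability of Euclidean $3$-space for the positive mass theorem}, Invent. Math. \textbf{239} (2025), 287--319.

\bibitem{Fan} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{Gromov} M.~Gromov, \emph{A dozen problems, questions and conjectures about positive scalar curvature}, in: Foundations of Mathematics and Physics One Century After Hilbert, Springer, 2018, 135--158.

\bibitem{HZ} S.~Hirsch and Y.~Zhang, \emph{Stability of Llarull's theorem in all dimensions}, arXiv:2310.14412. Our comments and theorem numbers refer to the arXiv text.

\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{Llarull} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem{LZ} S.~Lockman and R.~Zeidler, \emph{Scalar curvature rigidity for products of convex hypersurfaces}, arXiv:2606.15710.

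\bibitem{NV} F.~Nazarov and A.~Volberg, \emph{Heat extension of the Beurling operator and estimates for its norm}, St. Petersburg Math. J. \textbf{15} (2004), 563--573.

\bibitem{Sweeney} P.~Sweeney Jr., \emph{Examples for scalar sphere stability}, arXiv:2301.01292.

\end{thebibliography}

\end{document}
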